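\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.5in,9.0in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\calc{\mathcal{C}}
\def\calp{\mathcal{P}}
\def\cs{\mathbin{\#}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Two-torsion, branched covers, and a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston used satellites of $8_{17}$ to construct a copy of $(\Z_2)^\infty$ in the knot concordance group, represented by knots all of whose cyclic branched covers bound rational homology balls. We give a short proof of his theorem. A count of degrees replaces the algebraic number theory and, starting from three polynomials published by Kirk and Livingston, every calculation is done by hand. If only prime-power covers are required to bound, the same count gives examples that are detected by the classical Alexander polynomial.
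\end{abstract}

\maketitle

\section{Introduction}

Write $M_q(K)$ for the $q$--fold cyclic branched cover of a knot $K\subset S^3$. Letting $q$ range over the prime powers defines a homomorphism
\[
\varphi\colon \calc\to\prod_q\Theta^3_\Q
\]
from the smooth concordance group to a product of rational homology cobordism groups. We write $K^r$ for the reverse of $K$ and $-K$ for the reverse of its mirror image, so that $-K^r$ is the mirror image.

Kirk and Livingston~\cite{KL2} showed that $8_{17}\cs -8_{17}^r$ is not slice, which gives an element of order two in $\ker\varphi$. Aceto, Meier, A.~Miller, M.~Miller, Park and Stipsicz~\cite{AMMMPS} enlarged this to a copy of $(\Z_2)^5$, and Livingston~\cite{L} to a copy of $(\Z_2)^\infty$.

The proof in~\cite{L} leads to polynomials $g(t^n)$, where $g$ is a twisted Alexander polynomial of $8_{17}$. They are shown to be irreducible for almost all primes $n$, by means of a case of the Vahlen--Capelli theorem, the Dirichlet unit theorem, and a numerical study of roots. Our main observation is that their irreducibility is not needed. One self-conjugate irreducible factor is enough to obstruct slicing, and a count of degrees provides such a factor for every odd $n$.

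\subsection{Main result}
For each odd $n>0$, let $P_n\subset S^1\times D^2$ be a knot that is the closure of an $n$--braid $J_n$, and assume:
\begin{enumerate}
\item[(a)] the satellite $P_n(U)$ of the unknot $U$ is unknotted;
\item[(b)] $J_n$ is conjugate to $J_n^{-1}$.
\end{enumerate}
The braids drawn in~\cite[Figure~1]{L} have these properties (the rotated braid $J_n^*$ there cancels $J_n$), and we use nothing else about them. For a formula, one can take $J_{2k+1}=\sigma_1\cdots\sigma_k\sigma_{k+1}^{-1}\cdots\sigma_{2k}^{-1}$, which is inverted by conjugation with the half twist. Set
\[
K_n=P_n(8_{17}),\qquad L_n=K_n\cs -K_n^r .
\]

\begin{theorem}[Livingston]\label{thm:main}
For every odd $n$ we have $2L_n=0\in\calc$, and $M_q(L_n)$ bounds a rational homology ball for every $q>0$; in particular $L_n\in\ker\varphi$. There is a set $\calp$, containing all but finitely many primes, such that no nonempty sum of distinct $L_n$ with $n\in\calp$ is slice. Thus these knots are pairwise nonconcordant and form a basis of a subgroup $(\Z_2)^\infty\subset\ker\varphi$.
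\end{theorem}

The knots, the outline of Section~\ref{sec:kernel}, and the plan of applying a satellite formula to eigencharacters of the 3--fold cover all come from~\cite{L}, but no lemma of that paper is assumed. Like~\cite{L}, we quote the slicing obstruction of~\cite{KL1} and the polynomials computed in~\cite{KL2}. The degree count, Lemma~\ref{lem:parity}, is an elementary relative of the known fact that $t\mapsto t^n$ is injective on the algebraic concordance group for odd $n$; see~\cite{CLR}. Testing twisted polynomials modulo a prime is a device used in~\cite{HKL}.

If one wants only a copy of $(\Z_2)^\infty$ in $\ker\varphi$, twisted polynomials can be dispensed with.

\begin{theorem}\label{thm:classical}
There are patterns $Q_n$ such that the knots $N_n=Q_n(4_1)\cs 4_1$, for odd $n\ge3$, form a basis of a subgroup $(\Z_2)^\infty\subset\ker\varphi$. Every nonzero element of this subgroup fails the Fox--Milnor condition.
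\end{theorem}

We have not seen this statement in the literature. Its proof adapts the way amphichiral links are used in~\cite{AMMMPS}, where it is also observed that Alexander polynomials detect elements in the kernel of the \emph{topological} analogue of $\varphi$.

Sections~\ref{sec:order} and~\ref{sec:kernel} prove the first sentence of Theorem~\ref{thm:main}. Section~\ref{sec:twisted} collects what we need about twisted polynomials, with the arithmetic in Appendix~\ref{app}, and Section~\ref{sec:main} finishes the proof. Section~\ref{sec:classical}, on which nothing else depends, proves Theorem~\ref{thm:classical}.

\section{Proof that $L_n$ has order at most two}\label{sec:order}

The reflection $(u,v)\mapsto(\bar u,v)$ of $S^1\times D^2$ carries the closure of $J_n$ to the reverse of the closure of $J_n^{-1}$. By (b), it follows that $-P_n(K)=P_n(-K)$ for every knot $K$. Since $8_{17}=-8_{17}$, we get $K_n=-K_n$. Hence $L_n=-L_n$.

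\section{Proof that the covers of $L_n$ bound}\label{sec:kernel}

With $M=M_q(K_n)$, we have $M_q(L_n)=M\cs -M$. This bounds the product of a punctured copy of $M$ with an interval, which is a rational homology ball provided that $M$ is a rational homology sphere. By Fox's formula~\cite{F}, it suffices that the Alexander polynomial of $K_n$ have no root on the unit circle. By (a) and Seifert's satellite formula~\cite{S}, that polynomial is $\Delta_{8_{17}}(t^n)$. If $|t|=1$, then $x=t+t^{-1}\le2$, and
\[
t^{-3}\Delta_{8_{17}}(t)=t^{-3}(1-4t+8t^2-11t^3+8t^4-4t^5+t^6)=(x-1)^2(x-2)-1<0 .
\]
This proves the claim. Taking boundary connected sums extends it to every sum of the $L_n$.

\section{Twisted polynomials and $8_{17}$}\label{sec:twisted}

Let $\omega=e^{2\pi i/13}$ and $F=\Q(\omega)$. Let $R$ be the principal ideal domain obtained from $F[t^{\pm1}]$ by inverting $t^k-1$ for all $k>0$, and write $\doteq$ for equality up to units of $R$. Put $f^*(t)=\bar f(t^{-1})$, where the bar conjugates coefficients. A \emph{norm} is a unit multiple of some $ff^*$.

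Let $X_q(K)$ be the $q$--fold cyclic cover of the exterior of $K$, and let $T$ be the deck transformation determined by the oriented meridian. Let $\epsilon\colon H_1(X_3(K))\to\Z$ be one third of the linking number with $K$ in $S^3$. A \emph{character} of $K$ is a homomorphism $\chi\colon H_1(M_3(K))\to\Z_{13}$. We let a loop $\gamma$ act on $R$ by $\omega^{\chi(\gamma)}t^{\epsilon(\gamma)}$ and define $\Delta_{K,\chi}$ to be the order of the $R$--module $H_1(X_3(K);R)$. This is the polynomial of~\cite{KL1}, with roots of unity discarded from among its roots.

\begin{theorem}[{\cite{KL1}; see \cite[Theorem~8.1]{HKL}}]\label{thm:KL}
If $K$ is slice, there is a $T$--invariant subgroup $H\subset H_1(M_3(K))$, with $|H|^2=|H_1(M_3(K))|$, such that $\Delta_{K,\chi}$ is a norm for every character $\chi$ vanishing on $H$.
\end{theorem}

Two properties are immediate from the definition. Multiplying $\chi$ by a nonzero scalar replaces $\Delta_{K,\chi}$ by a Galois conjugate. Passing to the mirror image replaces $T$ by $T^{-1}$ and $\epsilon$ by $-\epsilon$, so $\Delta_{-K^r,\chi}(t)\doteq\Delta_{K,\chi}(t^{-1})$.

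Next we describe the covers of a satellite. Let $P$ be a pattern of winding number $n$ with $P(U)=U$, and let $q$ be prime to $n$. The companion torus has connected preimage, which gives a splitting
\begin{equation}\label{eq:split}
M_q(P(K))=X_q(K)\cup Y,
\end{equation}
where $Y$ is the cover of the solid torus branched along $P$. On the common boundary, let $\mu$ be the preimage of a meridian of $K$ and let $\lambda$ be a lift of a longitude. Then $\mu$ bounds in $Y$ the preimage of a meridian disk, and $\lambda$ bounds in $X_q(K)$ a lifted Seifert surface. The case $K=U$ shows that $Y$ is the exterior of a knot in $S^3$ with meridian $\lambda$. So $\lambda$ generates $H_1(Y)$, the map $H_1(Y)\to H_1(M_q(P(K)))$ is zero, and the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:homology}
H_1(M_q(P(K)))=H_1(X_q(K))/\langle\mu\rangle=H_1(M_q(K)).
\end{equation}
For $q=3$ this identifies the characters of $K_n$ with those of $8_{17}$, and it carries $T$ to $T$ or $T^{-1}$.

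\begin{lemma}\label{lem:glue}
We have $\Delta_{K\cs K',\chi\oplus\chi'}\doteq\Delta_{K,\chi}\Delta_{K',\chi'}$. If $3\nmid n$, there is a nonzero $c_n\in\Q[t^{\pm1}]$ such that $\Delta_{K_n,\chi}(t)\doteq c_n(t)\Delta_{8_{17},\chi}(t^n)$ for all $\chi$.
\end{lemma}

\begin{proof}
An annulus or torus on which $\chi=0$ and $\epsilon\ne0$ has trivial homology with coefficients in $R$, because each $t^k-1$ is a unit. Cutting along such a surface therefore splits $H_1$ as a direct sum. For a connected sum, cut along the preimage of the summing annulus.

For $K_n$, cut along the torus in~\eqref{eq:split}. On $X_3(8_{17})$ the map $\epsilon$ of $K_n$ is $n$ times that of $8_{17}$. Since $F[t^{\pm1}]$ is free over $F[t^{\pm n}]$, this piece contributes $\Delta_{8_{17},\chi}(t^n)$. Every character vanishes on the other piece, which lies in $Y$. That piece therefore contributes a rational polynomial $c_n$ independent of $\chi$. It is nonzero because it divides $\Delta_{K_n,0}$, and the infinite cyclic cover of a knot has finite-dimensional rational homology.
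\end{proof}

We now quote the computation in~\cite{KL2}. The group $H_1(M_3(8_{17}))$ is $\Z_{13}\oplus\Z_{13}$, and its characters split into two eigenlines of $T$, with the mutually inverse eigenvalues $3$ and $9$. The zero character has polynomial
\[
g_0=1-t-34t^2-101t^3-34t^4-t^5+t^6 .
\]
On each eigenline there is a nonzero character whose polynomial is a monic quartic. We call these quartics $g_1$ and $g_2$; they are listed in Appendix~\ref{app}. Let $G_i$ be the set of Galois conjugates of $g_i$, and let $G=G_1\cup G_2$. The nonzero characters on one eigenline then have polynomials in $G_1$, and those on the other have polynomials in $G_2$. The appendix verifies the following.

\begin{lemma}\label{lem:data}
Each $g\in G$ is irreducible over $F$, satisfies $g^*\doteq g$, has no root of unity as a root, and does not divide $g_0$. The sets $G_1$ and $G_2$ are disjoint.
\end{lemma}

In particular $g(t^{-1})\doteq\bar g(t)$, so up to units each $G_i$ is preserved by $t\mapsto t^{-1}$. The same is true of $g_0$.

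\section{Main proof}\label{sec:main}

The following lemma takes the place of the number theory in~\cite{L}. It holds, with the same proof, when $F$ is replaced by $\Q$.

\begin{lemma}\label{lem:parity}
Let $g\in F[t]$ be irreducible, with $g^*\doteq g$, and suppose that no root of $g$ is zero or a root of unity. If $n$ is odd, $h\in R$ is prime to $g(t^n)$, and $c\in R$ is nonzero, then $cc^*h\,g(t^n)$ is not a norm.
\end{lemma}

\begin{proof}
Let $d=\deg g$. If $\xi$ is a root of $g(t^n)$, then $F(\xi)$ contains the root $\xi^n$ of $g$. Hence every irreducible factor of $g(t^n)$ has degree divisible by $d$. These factors are distinct, since $g(t^n)$ has simple roots, and the involution $*$ permutes them up to units. If it fixed none, they would fall into pairs of equal degree, and $2d$ would divide $nd$. So some factor $p$ satisfies $p^*\doteq p$. It is a prime of $R$, because its roots are not zero or roots of unity. Its multiplicity is even in every nonzero norm, and odd in $cc^*h\,g(t^n)$.
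\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
We first choose $\calp$. Let $z$ be a root of a member of $G$, and let $w$ be a root of a member of $G\cup\{g_0\}$. If $z^m=w^n$ and $z^{m'}=w^{n'}$, then $z^{mn'}=z^{m'n}$. As $z$ is not a root of unity, this forces $m/n=m'/n'$. So at most one ordered pair $(m,n)$ of distinct primes satisfies $z^m=w^n$. There are finitely many choices of $z$ and $w$. Let $\calp$ consist of the primes greater than $3$ that occur in none of the resulting pairs. A common root $\xi$ of $g(t^n)$ and $h(t^m)$ would give such a relation, with $z=\xi^n$ and $w=\xi^m$. Therefore
\begin{equation}\label{eq:coprime}
g(t^n)\text{ and }h(t^m)\text{ are coprime for all } g\in G,\ h\in G\cup\{g_0\},\text{ and distinct } m,n\in\calp .
\end{equation}

Suppose that $L=\#_{n\in S}L_n$ is slice, where $S\subset\calp$ is finite and nonempty. By~\eqref{eq:homology}, $H_1(M_3(L))\cong(\Z_{13})^{4|S|}$. The characters vanishing on the subgroup $H$ of Theorem~\ref{thm:KL} thus form a nonzero $T$--invariant space. Since $T^3=1$ and $x^3-1$ splits over $\Z_{13}$, this space contains an eigenvector $\chi\neq0$, and $\Delta_{L,\chi}$ is a norm.

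Regard the components of $\chi$ on $K_n$ and on $-K_n^r$ as characters of $8_{17}$. The transformation $T$ acts on these two summands by mutually inverse maps. So one component lies on each of the two eigenlines, though either may be zero. Lemma~\ref{lem:glue} and the rule for mirror images now give
\[
\Delta_{L,\chi}\doteq cc^*\prod_{n\in S}u_n(t^n)\,v_n(t^n),
\qquad u_n\in G_1\cup\{g_0\},\quad v_n\in G_2\cup\{g_0\},
\]
where $c=\prod_{n\in S}c_n$. Because $\chi\ne0$, some $u_n$ or $v_n$ is a member $g$ of $G$. The factor $g(t^n)$ is prime to the other factor of index $n$ by Lemma~\ref{lem:data}, and to the factors of all other indices by~\eqref{eq:coprime}. By Lemma~\ref{lem:parity}, $\Delta_{L,\chi}$ is not a norm. This contradiction completes the proof.\qed

\section{Examples detected by the Alexander polynomial}\label{sec:classical}

Here we prove Theorem~\ref{thm:classical}. A knot is \emph{strongly negative amphichiral} if it is preserved by an orientation-reversing involution of $S^3$ whose fixed set consists of two points of the knot. The figure-eight knot $E=4_1$ is an example. We use two standard facts, both proved in~\cite[Section~2]{AMMMPS}.
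\begin{itemize}
\item (Kawauchi~\cite{K}) Such a knot is slice in a rational homology ball whose first homology is a 2--group.
\item (Casson--Gordon~\cite{CG}) If $K$ is slice in such a ball and $q$ is an odd prime power, then $M_q(K)$ bounds a rational homology ball.
\end{itemize}

\smallskip\noindent{\bf The patterns.}
In the unit sphere $S^3\subset\C^2$, consider the solid torus $\{(u,v):|v|\le 3/4\}$. For odd $n$, let $Q_n$ be the curve
\[
v(s)=\tfrac12(\sin s+i\sin 2s),\qquad u(s)=\sqrt{1-|v(s)|^2}\;e^{ins}.
\]
The only double point of $v$ is $v(0)=v(\pi)$, and $u(0)\ne u(\pi)$. So $Q_n$ is a closed $n$--braid with axis $A=\{u=0\}$. The height function $\operatorname{Re}v$ has a single local maximum on it, so $Q_n(U)=U$. The curve is preserved by the orientation-reversing involutions
\[
\alpha(u,v)=(\bar u,-v),\qquad \beta(u,v)=(-u,-\bar v),
\]
which act by $s\mapsto-s$ and $s\mapsto s+\pi$. On the solid torus, $\alpha$ is isotopic to the reflection used in Section~\ref{sec:order}. As there, it follows that $2N_n=0$.

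\smallskip\noindent{\bf Odd prime powers.}
Let $D$ be Kawauchi's slice disk for $E$. The knot $Q_n(E)$ lies in $\partial D\times D^2$ and is unknotted in the boundary of the 4--ball $D\times D^2$, so it is slice in the same rational homology ball as $E$. Hence $M_q(E)$ and $M_q(Q_n(E))$ both bound rational homology balls when $q$ is an odd prime power.

\smallskip\noindent{\bf Powers of two.}
If $q=2^k$, the splitting~\eqref{eq:split} applies. The piece $Y$ is the exterior of the preimage $B$ of $A$ in $M_q(Q_n(U))=S^3$. The fixed points of $\beta$ are $(0,\pm i)\in A$. Lift $\beta$ to the branched cover so that it fixes a point over $(0,i)$. The square of the lift is a deck transformation fixing a point off the branch set, so it is the identity. The lift reflects the circle $B$ and has no fixed points elsewhere. Thus $B$ is strongly negative amphichiral.

By Kawauchi's theorem, $B$ is concordant to the unknot in a rational homology $S^3\times I$. The exterior of the concordance is a rational homology cobordism from $Y$ to a solid torus, and is a product along the boundary. The slope $\mu$ is null-homologous in $Y$, so it is the meridian of that solid torus. Gluing on $X_q(E)\times I$ gives a rational homology cobordism from $M_q(Q_n(E))$ to $M_q(E)$. Since $E=-E$, we conclude that $M_q(N_n)$ bounds a rational homology ball. Hence $N_n\in\ker\varphi$.

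\smallskip\noindent{\bf Independence.}
Let $\delta=t^2-3t+1$, which is irreducible over $\Q$ and has real roots $r^{\pm1}$ with $r>1$. The roots of $\delta(t^n)$ have absolute values $r^{\pm1/n}$, so these polynomials are pairwise coprime. For a finite nonempty set $S$ of odd integers $n\ge3$, the knot $\#_{n\in S}N_n$ has Alexander polynomial $\delta(t)^{|S|}\prod_{n\in S}\delta(t^n)$. By Lemma~\ref{lem:parity} over $\Q$, this is not of the form $\pm t^jf(t)f(t^{-1})$. So the Fox--Milnor condition~\cite{FM} fails and the knot is not slice.\qed

\appendix
\section{The quartics of $8_{17}$}\label{app}

Put $\eta=\omega+\omega^3+\omega^4+\omega^9+\omega^{10}+\omega^{12}=(-1+\sqrt{13})/2$. Take the two nontrivial polynomials of~\cite{KL2}, which are reprinted in~\cite[Appendix~B]{L}, divide by $1-t$, and simplify using $1+\omega+\cdots+\omega^{12}=0$. The result is
\[
g_i=1+a_it+b_it^2+\bar a_it^3+t^4,
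\]
where
\begin{align*}
a_1&=-2+2(\omega^4+\omega^{10}+\omega^{12})-(\omega^7+\omega^8+\omega^{11}), & b_1&=10-5\eta,\\
a_2&=\eta-5, & b_2&=12-\eta .
\end{align*}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
The relation $g^*\doteq g$ is visible from the formula.

The ring map $\Z[\omega]\to\Z_{13}$ with $\omega\mapsto1$ sends every $g\in G$ to $1+t+6t^2+t^3+t^4$. By Gauss's lemma, it is enough to show that this reduction is irreducible. Let $z$ be one of its roots and put $x=z+z^{-1}$, so that $x^2+x+4=0$. The nonzero squares modulo $13$ are $1,3,4,9,10,12$. The discriminant $-15\equiv11$ is not among them, so $\Z_{13}(x)$ is a quadratic extension. If it contained $z$, then $x^2-4=(z-z^{-1})^2$ would be a square in it, and the field norm of $x^2-4$ would be a square in $\Z_{13}$. But that field norm is $(4+2+4)(4-2+4)\equiv8$. So $z$ has degree four.

The remaining claims follow from the middle coefficients. These are $(25\pm5\sqrt{13})/2$ in $G_1$ and $(25\pm\sqrt{13})/2$ in $G_2$, so $G_1$ and $G_2$ are disjoint. Each $g\in G$ has a conjugate other than itself. If $g$ divided the rational sextic $g_0$, so would that conjugate, and the product of the two has degree eight. Finally, if $g$ had a root of unity as a root, then $g$ and all its conjugates would divide some $t^k-1$. Their middle coefficients would then have absolute value at most $\binom42=6$, whereas one of them exceeds $12$.
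\end{proof}

\end{document}
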